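# Locally subcartesian closed toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ways in which a topos can be locally subcartesian closed in the sense of Walker. Such structures are the same as independence relations of the kind used in model theory, and the dependent subproduct is always an object of germs of sections. We solve the lifting problem for an arbitrary subcanonical site: coherent subpullbacks on the site extend to the sheaves in at most one way, and we give a necessary and sufficient condition for the extension to exist. Conditional independence lifts from finite probability spaces, but not from standard Borel ones. Finally, we classify the structures on every presheaf topos, and on nominal sets over every $\omega$-categorical $\omega$-stable structure. Simplicial sets, cubical sets and $[\mathbf{FI},\mathbf{Set}]$ carry only the cartesian structure, while nominal sets carry exactly two.

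## 1. Introduction

Every topos is locally cartesian closed, and so models dependent type theory [20]. A type theory which tracks resources needs a second, affine way of combining contexts, and Walker [25] has proposed a semantics for this. A *locally subcartesian closed category* (lsccc) has coherent subobjects $A\otimes_XB$ of its pullbacks, such that each affine base change $\nabla_p=A\otimes_X(-)$ has a right adjoint $\boxtimes_p$. The guiding example is the topos $\mathbf{Nom}$ of nominal sets, where
$$A\otimes_XB=\{(a,b)\in A\times_XB:\operatorname{supp}(a)\cap\operatorname{supp}(b)=\operatorname{supp}(x)\}.$$
Bayeh, Fu and Selinger [2] have also shown that the slices of $\mathbf{Nom}$ are closed for the separated product.

Both papers rely on least supports, and so leave open how far the phenomenon extends. Walker suggests that it comes from a convolution, which would lift the subpullbacks of $\mathbf{FI}^{\mathrm{op}}$ to a closed structure on $[\mathbf{FI},\mathbf{Set}]$, and expects further examples among atomic sheaves. Two questions therefore arise. Which structures of this kind does a given topos carry, and when does a structure on a site lift to the sheaves? We consider symmetric structures throughout.

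Our starting point is that lsccc structures on an elementary topos are in bijection with *independence relations* (Theorem 2.2.2). These are predicates $a\perp_xb$ satisfying symmetry, existence, monotonicity, transitivity and extension. The right adjoints $\boxtimes_p$ exist precisely because of the extension axiom, and we give a formula for them.

The main result, Theorem 3.2.2, answers the second question for every subcanonical site. A lift is unique, and it exists if and only if two conditions hold. The first makes convolution work over representable bases. The second says that elements over an arbitrary base can be chosen generically. Least supports imply the second condition but are not necessary for it. As applications, the atomic sheaves on finite probability spaces form an lsccc under conditional independence, whereas conditional independence does not lift to Simpson's probability sheaves [21].

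We then answer the first question for two large families. On a presheaf topos, the structures correspond to sets of isomorphism classes of objects of a special kind, which we call *peaks* (Theorem 4.1.2). Most familiar categories have no peaks. In particular the suggested lift to $[\mathbf{FI},\mathbf{Set}]$ does not exist, and we show that passing to the semicartesian variant does not restore it. For nominal sets over an $\omega$-categorical $\omega$-stable structure, the structures correspond to invariant congruences on the lattice of algebraically closed sets (Theorem 5.2.1). So Walker's is the only non-cartesian structure on $\mathbf{Nom}$.

The closest categorical work is Simpson's. He axiomatized independent pullbacks [22] and defined conditional independence for atomic sheaves with supports [23]; see also [7, 15]. Our axioms are adapted from those of Adler [1], without local character, and independence in categories of models is studied in [16]. In model theory, lifting amounts to extending independence from real tuples to imaginaries. Conant [5] does this under weak elimination of imaginaries, and Gagelman [9] does it for geometric theories. Fornasiero [8, §5] observes that an extension is unique, and leaves its existence open. Our existence criterion is inspired by the bound of a type of Lascar and Poizat [14].

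### 1.1. Structure of the paper

In Section 2 we identify closed structures with independence relations. In Section 3 we prove the lifting theorem and apply it to several sites. Sections 4 and 5 contain the two classifications, and depend only on Section 2. In Section 6 we list some questions which remain open.

## 2. Independence relations

In this section $\mathcal E$ is an elementary topos. We argue in its internal logic, so elements are generalized elements and existence is local. We say that $y$ is *over* $x$ when a specified morphism $Y\to X$ sends $y$ to $x$.

### 2.1. Subpullbacks and independence

**Definition 2.1.1** ([25]). A *locally subcartesian category* has, over each cospan $A\to X\leftarrow B$, a chosen commuting square with jointly monic projections $A\leftarrow A\otimes_XB\to B$. There must be isomorphisms, commuting with the projections,
$$A\otimes_XB\cong B\otimes_XA,\qquad A\otimes_XX\cong A,\qquad A\otimes_XB'\cong(A\otimes_XB)\otimes_BB',$$
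the last for each $B'\to B\to X$. These make $A\otimes_X(-)$ a functor $\nabla_p\colon\mathcal E/X\to\mathcal E/A$ for each $p\colon A\to X$. The category is *closed* if it has pullbacks and each $\nabla_p$ has a right adjoint $\boxtimes_p$.

Walker shows that the last condition is equivalent to monoidal closure of the slices. We call such data a *closed structure*, and identify two structures which choose the same subobjects of pullbacks. Choosing the whole pullback gives the *cartesian* structure.

**Definition 2.1.2.** Let $\mathcal C$ be a full subcategory of $\mathcal E$. An *independence relation over $\mathcal C$* assigns to each $X\in\mathcal C$ and $A,B\in\mathcal E$ a subobject of $X\times A\times B$, written $a\perp_xb$, subject to the following axioms.

- **(I1)** If $a\perp_xb$, then $b\perp_xa$.
- **(I2)** $a\perp_xx$.
- **(I3)** If $a\perp_xb$, then $a\perp_xf(x,b)$, for each morphism $f\colon X\times B\to B'$.
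- **(I4)** For $Y\to X$ in $\mathcal C$ and $y$ over $x$, we have $a\perp_x(y,b)$ if and only if $a\perp_xy$ and $a\perp_yb$.
- **(I5)** For each subobject $\varphi\subseteq X\times B\times D$, if $a\perp_xb$ and $\exists d\,\varphi(x,b,d)$, then there is $d$ with $\varphi(x,b,d)$ and $a\perp_x(b,d)$.

When $\mathcal C=\mathcal E$ we speak of an independence relation *on* $\mathcal E$.

**Remark 2.1.3.** We refer to a use of (I5) as *re-choosing* $d$. This retains every stated property of $(x,b,d)$ which does not mention $a$. Applied to the graph of a partial map, (I5) extends (I3) to partial maps. Combined with (I2), it shows that any element over $x$ may be re-chosen independent over $x$ from a given $a$. We mostly use (I1) and (I3) without comment.

**Lemma 2.1.4.** *Given an independence relation on $\mathcal E$, write $a\in\operatorname{cl}(x)$ for $a\perp_xa$.*

1. *If $a\in\operatorname{cl}(x)$, then $a\perp_xb$ for every $b$, and $a\in\operatorname{cl}(y)$ for every $y$ over $x$.*
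2. *If $a\perp_xb$ and $d\in\operatorname{cl}(x,a)$, then $(a,d)\perp_xb$.*
3. *$\operatorname{cl}(x)$ contains $x$, is closed under tuples and partial maps, and contains $\operatorname{cl}(y)$ whenever it contains $y$.*
4. *If $y$ is over $x$ and $y\in\operatorname{cl}(x)$, then $a\perp_xb$ if and only if $a\perp_yb$.*

*Proof.* We always have $a\perp_{(x,a)}b$, so (I4) turns $a\perp_xa$ into $a\perp_xb$. Taking $b=(y,a)$ and using (I4) again gives $a\perp_ya$. This proves (1).

For (2), we have $b\perp_{(x,a)}d$ by (1), and (I4) applies. By (1) and (2), if $a\in\operatorname{cl}(x)$ and $d\in\operatorname{cl}(x,a)$, then $(a,d)\in\operatorname{cl}(x)$. Together with (I2) and (I3), this gives (3).

In (4), we have $a\perp_xy$ by (1), and $a\perp_xb$ is equivalent to $a\perp_x(y,b)$ by (1) and (2). Now apply (I4). ∎

### 2.2. Dependent subproducts as germs

We first extract the extension axiom from closure.

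**Lemma 2.2.1.** *Suppose $\mathcal E$ has a closed structure, and $q\colon B'\to B$ is a morphism over $X$. If $(a,b)\in A\otimes_XB$ and $b$ is in the image of $q$, then $(a,b)$ lifts to $A\otimes_XB'$.*

*Proof.* The left adjoint $A\otimes_X(-)$ preserves epimorphisms, so we may assume that $q$ is monic. Let $i_1,i_2\colon B\to K$ be its cokernel pair. Then $A\otimes_Xi_1$ and $A\otimes_Xi_2$ form the cokernel pair of the monomorphism $A\otimes_Xq$, which is therefore their equalizer. If $b\in B'$, both maps send $(a,b)$ to the same element of $A\otimes_XK\subseteq A\times_XK$. ∎

**Theorem 2.2.2.** *Closed structures on an elementary topos are in bijection with independence relations on it, by*
$$A\otimes_XB=\{(a,b)\in A\times_XB:a\perp_xb\}.\tag{2.1}$$

*Proof.* Given a closed structure, let $a\perp_xb$ mean that $((x,a),(x,b))\in(X\times A)\otimes_X(X\times B)$. Symmetry and functoriality give (I1) and (I3). Lemma 2.2.1, applied to the graphs $A\to X\times A$ and $B\to X\times B$, gives (2.1), and (I2) follows from the unit law. The same lemma applied to $\varphi\to X\times B$ gives (I5). For (I4), we use
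$$(X\times A)\otimes_X(Y\times B)\cong\big((X\times A)\otimes_XY\big)\otimes_Y(Y\times B).$$
Here $(X\times A)\otimes_XY$ is the subobject $\{(y,a):a\perp_xy\}$ of $Y\times A$. By Lemma 2.2.1, the right side therefore consists of the elements with $a\perp_xy$ and $a\perp_yb$.

Conversely, given an independence relation, define subpullbacks by (2.1). The three isomorphisms of Definition 2.1.1 come from (I1), (I2) and (I4), using (I3) for partial maps. The two constructions are mutually inverse, so it remains to construct $\boxtimes_p(f)$ for $p\colon A\to X$ and $f\colon Y\to A$.

Consider pairs $(x,s)$, where $s$ is a partial section of $f$ whose domain lies in the fibre $A_x$. We regard $s$ as an element of the power object of $Y$. Let $S$ consist of the pairs such that $s(a)$ is defined for all $a\in A_x$ with $a\perp_xs$. For $s,s'\in S$ over the same $x$, put
$$s\sim s'\iff s(a)=s'(a)\text{ for all }a\in A_x\text{ with }a\perp_x(s,s').$$
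This is reflexive and symmetric. If $s\sim r\sim s'$ and $a\perp_x(s,s')$, we may re-choose $r$ so that $a\perp_x(s,s',r)$, and then $s(a)=r(a)=s'(a)$. So $\sim$ is an equivalence relation. We claim that
$$\boxtimes_p(f)=S/{\sim}.\tag{2.2}$$

*The counit.* Let $a\in A_x$, and let $\sigma$ be a class over $x$ with $a\perp_x\sigma$. By (I5) there is $s\in\sigma$ with $a\perp_xs$. Put $\epsilon(a,\sigma)=s(a)$.

To see that this is well defined, suppose $s_1$ and $s_2$ are two choices. Choose $s_3\in\sigma$ with $s_3\perp_\sigma(a,s_1,s_2)$. For $i=1,2$, (I4) gives $s_3\perp_{s_i}a$, and then $a\perp_x(s_i,s_3)$. Hence $s_1(a)=s_3(a)=s_2(a)$.

*Existence of transposes.* Given $k\colon A\otimes_XT\to Y$ over $A$ and $t\in T_x$, let $s_t$ be the partial section $k(-,t)$, defined on $\{a\in A_x:a\perp_xt\}$. If $a\perp_xs_t$, then (I5) gives $t'\in T_x$ with $s_{t'}=s_t$ and $a\perp_xt'$, so $s_t(a)$ is defined. Thus $s_t\in S$. If $a\perp_xt$, then $a\perp_xs_t$, and so $\epsilon(a,[s_t])=k(a,t)$.

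*Uniqueness of transposes.* Suppose $g,g'\colon T\to S/{\sim}$ are maps over $X$ which induce the same $k$. Let $s\in g(t)$ and $s'\in g'(t)$, and let $a\perp_x(s,s')$. Re-choose $t$ so that $a\perp_x(s,s',t)$. Then $s(a)=\epsilon(a,g(t))=\epsilon(a,g'(t))=s'(a)$. Hence $s\sim s'$, and $g=g'$. ∎

**Remark 2.2.3.** Formula (2.2) is modelled on germs of definable functions in stability theory [18]. In $\mathbf{Nom}$, least supports select a canonical section in each class, and such sections underlie the descriptions in [4, 25].

## 3. Lifting from a site

In this section $\mathcal E$ is a Grothendieck topos and $\mathcal C$ is a small full subcategory which generates it. Equivalently, $\mathcal E$ is the category of sheaves for a subcanonical topology on $\mathcal C$.

Borrowing a word from model theory, we call the objects of $\mathcal C$ and their elements *real*. Every element $y\in Y$ has a real element over it. This is an infinite disjunction, indexed by the morphisms $V\to Y$ with $V$ real, and we argue by cases on it without comment. Covering an object $\Phi$ by real objects and applying (I5) gives the following rule.

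> **(R)** Suppose $a\perp_xb$, and $(x,b)$ is in the image of a morphism $\Phi\to X\times B$. Then there is a real $v$ over $(x,b)$ such that $a\perp_xv$ and $V\to X\times B$ factors through $\Phi$.

Taking $\Phi$ to be an equalizer or a pullback, we may arrange that equations which hold for $(x,b)$ hold identically on $V$.

### 3.1. Convolution over real bases

**Definition 3.1.1.** Suppose $\mathcal C$ is locally subcartesian. A *lift* is a closed structure on $\mathcal E$ which chooses the given subpullbacks over the cospans of $\mathcal C$. We say that $\mathcal C$ has *full projections* if, for each cospan $P\to V\leftarrow Q$ in $\mathcal C$, the maps $P\otimes_VQ\to Q$ and $P\times_VQ\to Q$ have the same image in $\mathcal E$.

For an atomic topology both maps are epimorphisms, so the condition is automatic.

**Proposition 3.1.2.** *There is an independence relation over $\mathcal C$ satisfying (2.1) for the cospans of $\mathcal C$ if and only if $\mathcal C$ has full projections. It is then unique.*

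We call this relation the *convolution*, after Day [6].

*Proof.* Full projections are necessary by (I2) and (I5). By two uses of (R), the relation must be the following: $a\perp_vb$ holds if and only if it has a *witness*. A witness consists of real objects $P\to V\times A$ and $Q\to V\times B$, and an element of $P\otimes_VQ$ which maps to $(v,a,b)$.

Assume that projections are full, and take this as the definition. Let $(p,q)$ be a witness, with $q$ in the image of a morphism $Q'\to Q$ of $\mathcal C$. Fullness for the cospan $Q'\to Q\leftarrow P\otimes_VQ$ lifts $(p,q)$ to
$$(P\otimes_VQ)\otimes_QQ'\cong P\otimes_VQ'.$$
So any witness can be *refined* to make $Q\to V\times B$ factor through a given $\Phi$ whose image contains $(v,b)$, and likewise for $P$.

Refinement gives (I5). It also gives (2.1) for real $A$ and $B$ over $V$, since we can make $P\to A$ and $Q\to B$ morphisms over $V$. Axioms (I1)–(I3) are immediate.

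For (I4), let $w$ be real over $v$. Refine a witness of $a\perp_v(w,b)$ so that $Q\to W$ is a morphism over $V$. Then
$$P\otimes_VQ\cong(P\otimes_VW)\otimes_WQ\tag{3.1}$$
provides witnesses of $a\perp_vw$ and $a\perp_wb$.

Conversely, $a\perp_vw$ gives in the same way a real $P\to V\times A$ such that $(w,a)$ is in the image of $P\otimes_VW\to W\times A$. Refine a witness $P'\otimes_WQ$ of $a\perp_wb$ so that $P'\to W\times A$ factors through $P\otimes_VW$. By functoriality and (3.1), we obtain a witness of $a\perp_v(w,b)$. ∎

### 3.2. Invariant families

Now fix an independence relation over $\mathcal C$. The difficulty is to define independence over an element $x$ which is not real. We will approximate $x$ by the real elements over it. When $v$ and $w$ are real elements over $x$, the phrase "$w$ is over $v$" includes the requirement that $W\to V$ is a morphism over $X$.

**Definition 3.2.1.** Let $k\colon U\to X$ be a morphism with $U$ real. An *invariant family* for $k$ consists of subobjects $S_h\subseteq U\times_XV$, one for each $h\colon V\to X$ with $V$ real. We require, for each $g\colon W\to V$ in $\mathcal C$ and $v=g(w)$, that
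$$(u,w)\in S_{hg}\iff(u,v)\in S_h\text{ and }u\perp_vw.$$
We call $k$ *extensible* if, for some invariant family, the second projection $S_k\to U$ is an epimorphism.

The displayed condition says that $S_{hg}=\nabla_g(S_h)$. Unions of invariant families are invariant, so each $k$ has a largest one. We write $u\triangleleft v$ for membership in it, leaving the maps to $X$ implicit. Thus, for real $w$ over $v$,
$$u\triangleleft w\iff u\triangleleft v\text{ and }u\perp_vw.\tag{3.2}$$

**Theorem 3.2.2** (Lifting theorem).

1. *An independence relation over $\mathcal C$ extends to at most one independence relation on $\mathcal E$. An extension exists if and only if every morphism with real domain is extensible. It is then given by*
$$a\perp_xb\iff u\triangleleft v\text{ for some real }u\text{ over }(x,a)\text{ and real }v\text{ over }(x,b).\tag{3.3}$$
2. *A locally subcartesian structure on $\mathcal C$ has at most one lift to $\mathcal E$. A lift exists if and only if $\mathcal C$ has full projections and every morphism with real domain is extensible for the convolution.*

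We need two lemmas. The first replaces an argument over the base $(u,v)$, which need not be real because $\mathcal C$ need not have products.

**Lemma 3.2.3.** *For real $u,v$ and arbitrary $c,d$,*
$$c\perp_uv\ \text{ and }\ (u,c)\perp_vd\quad\iff\quad u\perp_vd\ \text{ and }\ c\perp_u(v,d).$$

*Proof.* The two sides are exchanged by swapping $(u,c)$ with $(v,d)$, so it suffices to assume the left side. Clearly $u\perp_vd$.

By (R), there is a real $t$ over $(u,v)$ with $c\perp_ut$. This property does not mention $d$, so we may re-choose $t$ with $(u,c,t)\perp_vd$. Now (I4) for $t$ over $v$ gives $c\perp_td$. Then (I4) for $t$ over $u$ gives $c\perp_u(t,d)$, and hence $c\perp_u(v,d)$. ∎

**Lemma 3.2.4.** *Let $u,u',v,e$ be real elements over $x$.*

1. *If $u\triangleleft v$ and $u\perp_ve$, then $u\perp_ev$.*

*Suppose also that every morphism with real domain is extensible.*

2. *If $u'$ is over $u$, then $u'\triangleleft v$ if and only if $u\triangleleft v$ and $u'\perp_uv$.*
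3. *If $u\triangleleft v$, then $v\triangleleft u$.*

*Proof.* (1) By (R), there is a real $s$ over both $v$ and $e$ with $u\perp_vs$. Then (3.2) gives $u\triangleleft s$, and (3.2) for $s$ over $e$ gives $u\perp_es$.

(2) Consider the family of pairs $(u',v)$ with $u\triangleleft v$ and $u'\perp_uv$. For $w$ over $v$, (3.2) shows that $(u',w)$ belongs to it exactly when
$$u\triangleleft v,\qquad u\perp_vw,\qquad u'\perp_uw.$$
By Lemma 3.2.3 with $c=u'$ and $d=w$, this is equivalent to
$$u\triangleleft v,\qquad u'\perp_uv,\qquad u'\perp_vw.$$
So the family is invariant, and maximality of $\triangleleft$ gives the "if" direction.

For the converse, consider the family of pairs $(u,v)$ such that $u'\triangleleft v$ for some $u'\in U'$ over $u$. If $(u,w)$ belongs to it, then so does $(u,v)$, and $u\perp_vw$ by (3.2). If $(u,v)$ belongs to it and $u\perp_vw$, we can re-choose $u'$ with $u'\perp_vw$, so $(u,w)$ belongs to it. The family is therefore invariant, and so $u'\triangleleft v$ implies $u\triangleleft v$.

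It remains to deduce $u'\perp_uv$ from $u'\triangleleft v$. Take a real $t$ over both $u'$ and $v$. By extensibility, there is a real $e$ over $x$ with $e\triangleleft t$. Applying (3.2) to $t$ over $v$ and to $t$ over $u$ gives $u'\perp_ve$ and $u'\perp_ue$. The first of these gives $u'\perp_ev$ by (1). Lemma 3.2.3, for the real elements $u,e$ with $c=u'$ and $d=v$, now gives $u'\perp_u(e,v)$.

(3) Fix $V\to X$ and let $U\to X$ vary. Part (2) says that the pairs $(v,u)$ with $u\triangleleft v$ form an invariant family for $V\to X$. This family is contained in the largest one. ∎

*Proof of Theorem 3.2.2.* Part (2) follows from part (1), Proposition 3.1.2 and Theorem 2.2.2. We prove (1).

*Necessity and uniqueness.* Suppose an extension is given. The pairs with $u\perp_xv$ form an invariant family by (I4). By (I2) and (I5), this family shows that $U\to X$ is extensible. It also shows that $u\perp_xv$ implies $u\triangleleft v$.

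Conversely, let $u\triangleleft v$, and choose a real $e$ over $x$ with $e\perp_x(u,v)$. Then $u\perp_ve$ by (I4), so $u\perp_ev$ by Lemma 3.2.4(1). Since $u\perp_xe$, (I4) gives $u\perp_xv$. Formula (3.3) now follows from (R).

*Existence: all axioms except (I4).* Assume extensibility, and define a relation by (3.3), calling $u$ and $v$ witnesses. Axiom (I1) is Lemma 3.2.4(3), axiom (I2) follows from extensibility, and (I3) is clear.

Suppose $(x,b)$ is in the image of $\Phi\to X\times B$. Apply (I2) and (R) over the real base $v$. This gives a real $v'$ over $v$ with $u\perp_vv'$, whose map to $X\times B$ factors through $\Phi$. Then $u\triangleleft v'$ by (3.2). So witnesses can be refined, which proves (I5), and (R) now holds over every base.

If $X$ is real, then $u\triangleleft v$ is equivalent to the original $u\perp_xv$. Indeed, one direction is (3.2) for $v$ over $x$, and the other holds because the original relation gives an invariant family. By (R), the new relation therefore agrees with the old one over real bases.

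*Existence: (I4) for a real $w$ over an arbitrary $x$.* Suppose $a\perp_x(w,b)$, and refine the witnesses so that $v$ is over $w$. By (3.2), we have $u\triangleleft w$ and $u\perp_wv$. Hence $a\perp_xw$ and $a\perp_wb$.

Conversely, suppose $a\perp_xw$ and $a\perp_wb$. As just seen, there is a real $u$ over $(x,a)$ with $u\triangleleft w$. Re-choose it, over the base $w$, so that $u\perp_wb$. By (R), there is a real $v$ over $(w,b)$ with $u\perp_wv$. Then $u\triangleleft v$, so $a\perp_x(w,b)$.

*Existence: (I4) for an arbitrary $y$ over $x$.* We refer to the case just proved as $(*)$.

Suppose $a\perp_xy$ and $a\perp_yb$. By (R), there is a real $w$ over $y$ with $a\perp_xw$. Re-choose it, over the base $y$, so that $(a,w)\perp_yb$. Then $(*)$ for $w$ over $y$ gives $a\perp_wb$, and $(*)$ for $w$ over $x$ gives $a\perp_x(w,b)$. Hence $a\perp_x(y,b)$.

Suppose conversely that $a\perp_x(y,b)$, so that $a\perp_xy$. Choose a real $v$ over $(y,b)$ with $a\perp_xv$, and then a real $w$ over $y$ with $w\perp_y(a,v)$. Four uses of $(*)$ give, in turn:

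- $w\perp_yv$ and $w\perp_va$, using $v$ over $y$;
- $a\perp_x(v,w)$, using $v$ over $x$;
- $a\perp_wv$, using $w$ over $x$;
- $v\perp_y(w,a)$, using $w$ over $y$.

Hence $a\perp_yb$. ∎

### 3.3. Sites which lift

We give two tests for extensibility. As in [26], call a morphism $s\colon V_0\to X$ with real domain *generic* if it has the following property. Whenever $sr=hg$, with $r\colon W\to V_0$ and $g\colon W\to V$ in $\mathcal C$, there is $r'\colon V\to V_0$ with $r'g=r$ and $sr'=h$. Generic morphisms play the role of least supports.

**Proposition 3.3.1.** *If $k=sk_0$ with $s$ generic, then $k$ is extensible.*

*Proof.* Let $S_h$ be the union, over all $r\colon V\to V_0$ with $sr=h$, of the subobjects
$$\{(u,v):k_0(u)=r(v)\text{ and }u\perp_{r(v)}v\}.$$
By genericity, the maps $r$ which occur for $hg$ are exactly the composites of $g$ with those which occur for $h$. Invariance therefore follows from (I4). When $h=k$, the term $r=k_0$ projects onto $U$ by (I2) and (I5). ∎

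For $\mathbf{FI}^{\mathrm{op}}$ with the atomic topology, least supports [19] give generic factorizations, and we recover Walker's structure on $\mathbf{Nom}$.

Next let $\mathbf{Sur}$ be the category of nonempty finite sets and surjections. Let $\mathbf{FinProb}$ be the category of finite probability spaces with positive masses and measure-preserving maps. Both are locally subcartesian [22, 25]. The subpullback is the pullback of sets, with the conditionally independent measure in the second case. Every morphism is the coequalizer of the projections from its subpullback with itself, so the atomic topologies are subcanonical.

**Corollary 3.3.2.** *The structures on $\mathbf{Sur}$ and $\mathbf{FinProb}$ lift uniquely to the toposes of atomic sheaves.*

*Proof.* We use two facts about an atomic sheaf $X$ [17, III.4]. Its restriction maps are injective. Also, $x\in X(\Omega)$ factors through a quotient $\gamma$ of $\Omega$ as soon as $x\omega=x\omega'$ for all $\omega,\omega'\colon\Theta\to\Omega$ with $\gamma\omega=\gamma\omega'$.

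We claim that if $x$ factors through quotients $\alpha$ and $\beta$, then it factors through their finest common quotient $\gamma$. Granting this, factor a given morphism through a coarsest possible quotient, obtaining $s\colon V_0\to X$. If $sr=hg$, then $s$ factors through the finest common quotient of $r$ and $g$, which must be $V_0$. So $r=r'g$ for some $r'$, and $sr'=h$ because $g$ is epic. Thus $s$ is generic, and the corollary follows.

To prove the claim, call two points of $\Omega$ *adjacent* if $\alpha$ or $\beta$ identifies them. The fibres of $\gamma$ are the connected components. Let $\gamma\omega=\gamma\omega'$.

In $\mathbf{Sur}$, replace $\Theta$ by $\Theta\times\{0,1\}$. Change $\omega$ into $\omega'$ by moving one value at a time to an adjacent point, first on $\Theta\times\{0\}$ and then on $\Theta\times\{1\}$. All intermediate maps are surjective. Each step preserves the composite with $\alpha$ or with $\beta$, and hence preserves $x\omega$.

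In $\mathbf{FinProb}$, whether $x\omega=x\omega'$ depends only on the joint law of $(\omega,\omega')$. This law has equal marginals, so it is a finite sum of weighted directed cycles. By subdividing, we may take every weight smaller than every mass in $\Omega$. Realize the law on a space with one point for each edge of each cycle. Then $\omega'=\omega\pi$, where $\pi$ is a product of transpositions, each exchanging two points of one cycle.

The automorphisms fixing $x\omega$ form a group, so we may assume that $\pi$ is one such transposition. The joint law then exchanges a small mass $m$ between two points $i$ and $j$ in the same component. Choose a path of distinct adjacent points $i=i_0,\dots,i_n=j$. Realize the law anew, on the space obtained from $\Omega$ by splitting off a point $\theta_l$ of mass $m$ from each $i_l$. Each transposition $(\theta_{l-1}\,\theta_l)$ preserves $\alpha\omega$ or $\beta\omega$, and so fixes $x\omega$. These transpositions generate $(\theta_0\,\theta_n)$. ∎

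The second test does not need supports. It is in the spirit of [9].

**Proposition 3.3.3.** *Let $\mathcal E$ be the topos of continuous actions of a topological group. Suppose that pairs of real elements have an invariant rank $d(u/v)\in\mathbb N$, bounded for $u$ in each fixed $U$. Suppose that for $w$ over $v$ we have $d(u/w)\le d(u/v)$, with equality if and only if $u\perp_vw$. Then every $k\colon U\to X$ with $U$ real is extensible.*

*Proof.* For $x$ in the image of $k$, let $m(x)$ be the largest value of $d(u/v)$ with $u\in U$ and real $v$ both over $x$. The pairs attaining $m(x)$ form an invariant family. Given $u_0\in U$ over $x$, take such a pair $(u,v)$ and a real $t$ over both $v$ and $u_0$. Re-choose $u$ with $u\perp_vt$. Then $d(u/t)=m(x)$, and hence $d(u/u_0)=m(x)$. ∎

**Example 3.3.4.** Let $\mathcal C^{\mathrm{op}}$ be the category of finite sets equipped with an equivalence relation, and embeddings, with free amalgams as subpullbacks. The atomic sheaves are the continuous actions of the automorphism group of a countable equivalence relation with infinitely many classes, all infinite. An equivalence class has no least finite support. The structure nevertheless lifts: let $d(u/v)$ count the points of $u$ outside $v$, together with the classes of $u$ which miss $v$.

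### 3.4. Sites which do not lift

Each of the two conditions in Theorem 3.2.2(2) can fail. For the second, consider standard Borel probability spaces and measure-preserving maps modulo null sets, with conditionally independent products as subpullbacks [21, 22]. The atomic topology is subcanonical, because a variable which is conditionally independent of itself is almost surely a function of the conditioning variable.

**Proposition 3.4.1.** *Conditional independence has no lift to the atomic sheaves on standard Borel probability spaces.*

*Proof.* Let $U=\{0,1\}^{\mathbb N}$ carry the fair coin measure, and let $\sigma$ be the shift. Let $X$ be the colimit of $U\xrightarrow{\sigma}U\xrightarrow{\sigma}\cdots$ in sheaves, and regard $U$ as over $X$ by the first coprojection.

A lift would give, at some stage, elements $u,u'\in U$ over the same $x$ with $u\perp_xu'$. Filtered colimits commute with finite limits, so after changing stage we have $\sigma^nu=\sigma^nu'$ for some $n$. The element $y=\sigma^{n+1}u'$ is over $x$ by a later coprojection. So (I4) gives $u\perp_yu'$, and hence $\sigma^nu\perp_y\sigma^nu$. But the first coordinate of $\sigma^nu$ is a fair coin independent of $y$, a contradiction. ∎

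The first condition fails for presheaves on $\mathbf{FI}^{\mathrm{op}}$. Writing $\mathbf y_n=\mathbf{FI}(n,-)$, the projection $\mathbf y_1\otimes\mathbf y_1=\mathbf y_2\to\mathbf y_1$ is not epic. One might hope to avoid this by using Walker's *semicartesian* variant, in which the projections of the chosen squares need not be jointly monic. This does not help.

**Proposition 3.4.2.** *No symmetric locally semicartesian closed structure on $[\mathbf{FI},\mathbf{Set}]$ satisfies $\mathbf y_m\otimes_{1}\mathbf y_n\cong\mathbf y_{m+n}$ for all $m$ and $n$.*

*Proof.* We use only the isomorphisms of Definition 2.1.1 and preservation of colimits in each variable. Let $K$ be a pushout of $\mathbf y_1\leftarrow\mathbf y_2\to1$, and put
$$N=\mathbf y_1\otimes_K\mathbf y_1,\qquad Z=\mathbf y_1\otimes_K1.$$
The functor $Z$ maps to $\mathbf y_1\times_K1$, so it is empty at $0$ and $1$. Applying $\mathbf y_1\otimes_K(-)$ to the epimorphism $\mathbf y_1+1\to K$ shows that $N+Z$ covers $\mathbf y_1$. So there is a map $\mathbf y_1\to N$, and it is necessarily a section of both projections.

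Now $\mathbf y_2\to K$ factors through both $\mathbf y_1$ and $1$, so
$$N\otimes_{\mathbf y_1}\mathbf y_2\cong\mathbf y_1\otimes_K\mathbf y_2\cong Z\otimes_1\mathbf y_2.$$
The left side receives a map from $\mathbf y_1\otimes_{\mathbf y_1}\mathbf y_2\cong\mathbf y_2$, so it is nonempty at $2$. The right side is covered by objects $\mathbf y_{n+2}$ with $n\ge2$, so it is empty at $2$. ∎

This does not exclude convolution products on the slices which are not induced by a base change.

## 4. Presheaf toposes

In this section we find all closed structures on the presheaves on a small category $\mathcal D$. Here the internal existential quantifier is witnessed at the current stage, which makes the extension axiom very restrictive.

### 4.1. Peaks

We write $a\cdot f$ for the restriction of $a$ along $f$. We call $a\in A(c)$ *degenerate* if $a\cdot e=a$ for some endomorphism $e$ of $c$ which is not a split epimorphism.

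**Definition 4.1.1.** An object $c$ of $\mathcal D$ is a *peak* if, for every finite and possibly empty family of non-invertible arrows $f_i\colon c\to d_i$, there is a non-invertible $e\colon c\to c$ with $f_ie=f_i$ for all $i$.

**Theorem 4.1.2.** *Closed structures on $[\mathcal D^{\mathrm{op}},\mathbf{Set}]$ are in bijection with isomorphism-closed sets $Z$ of peaks. In the structure given by $Z$, a pair $(a,b)\in(A\times_XB)(c)$ over $x$ lies in $A\otimes_XB$ unless $c\in Z$, the element $x$ is degenerate, and both $a$ and $b$ are nondegenerate.*

*Proof.* We classify independence relations. Write $\iota_c$ for the identity of $c$, as an element of the representable $\mathbf yc$. Every element at stage $c$ is the image of $\iota_c$ under a morphism of presheaves. Write $*$ for the element of the terminal presheaf.

*Each $Z$ gives a relation.* Let $c$ be a peak. Every monomorphism with domain $c$ is invertible, so every split epic endomorphism of $c$ is invertible. It follows that $a\cdot f$ is degenerate for each non-invertible $f\colon c\to d$. Also, a finite tuple of degenerate elements $a_i=a_i\cdot e_i$ is degenerate, as we see by choosing $e$ with $e_ie=e_i$. Images of degenerate elements are degenerate.

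The first observation shows that the condition in the theorem defines a subpresheaf of $X\times A\times B$. In checking the axioms we may assume that $c\in Z$, that $x$ is degenerate and that $a$ is nondegenerate. Otherwise all the independence assertions involved are true. Then $a\perp_xb$ says that $b$ is degenerate, and (I2)–(I4) follow from the observations above. Axiom (I1) is clear.

For (I5), suppose $\varphi(x,b,d)$ holds, with $b$ degenerate. Choose a non-invertible $e$ fixing $(x,b)$. Then $\varphi(x,b,d\cdot e)$ holds, and $(b,d\cdot e)$ is degenerate.

The set $Z$ is recovered as the set of $c$ with $\iota_c\notin\operatorname{cl}(*)$.

*Every relation arises in this way.* Fix an independence relation. We first prove two facts.

(a) *If $x\in X(c)$ is nondegenerate, then $\iota_c\in\operatorname{cl}(x)$.* By (I2) and (I5), applied to the map $\mathbf yc\to X$ classifying $x$, there is $e\colon c\to c$ with $x\cdot e=x$ and $\iota_c\perp_xe$. Since $e$ is an image of $\iota_c$, we get $e\perp_xe$. As $x$ is nondegenerate, $e$ has a section $s$, and $x\cdot s=x\cdot es=x$. Restricting along $s$ gives $\iota_c\perp_x\iota_c$.

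(b) *If $f\colon d\to c$ is not a split epimorphism, then $f\in\operatorname{cl}(*)$, as an element of $\mathbf yc$.* The arrows into $c$ which are not split epic form a sieve $M$. Let $X$ be the quotient of $\mathbf yc$ which identifies any two parallel arrows of $M$. The class $x$ of $\iota_c$ is nondegenerate, so $\iota_c\in\operatorname{cl}(x)$ by (a). Hence $f\in\operatorname{cl}(x\cdot f)$. The element $x\cdot f$ lies in the image of $M$, which is subterminal, so it is the value of a partial map at $*$. Now apply Lemma 2.1.4(3).

By (b), every degenerate element lies in $\operatorname{cl}(*)$, since $a=a\cdot e$ is an image of $e$. Let $Z$ be the set of $c$ with $\iota_c\notin\operatorname{cl}(*)$. At a stage outside $Z$, every element lies in $\operatorname{cl}(*)$, so all triples are independent.

Let $c\in Z$. By (a), no nondegenerate element at stage $c$ lies in $\operatorname{cl}(*)$. So $\operatorname{cl}(*)$ consists there of exactly the degenerate elements. If $x$ is nondegenerate, or if $a$ or $b$ is degenerate, then $a$ or $b$ lies in $\operatorname{cl}(x)$, and $a\perp_xb$.

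If instead $a$ and $b$ are nondegenerate and $a\perp_xb$, then (a) and Lemma 2.1.4(2) give $\iota_c\in\operatorname{cl}(x)$. Hence $x\notin\operatorname{cl}(*)$, and $x$ is nondegenerate. So the relation has the stated form.

It remains to show that each $c\in Z$ is a peak. Let $f\colon c\to d$ be non-invertible. If $f$ is not split epic, then $f\in\operatorname{cl}(*)$ by (b). If $f$ has a section $s$, then $f=f(sf)$, and $sf$ is not split epic, since otherwise $s$ would be invertible. So again $f\in\operatorname{cl}(*)$. A finite tuple of such arrows therefore lies in $\operatorname{cl}(*)$, and hence is degenerate, as required. ∎

### 4.2. Rigid toposes

An object is not a peak if it is the domain of a non-invertible monomorphism, or if all its endomorphisms are invertible. This gives the following.

**Corollary 4.2.1.** *The cartesian structure is the only closed structure on simplicial sets, on cubical sets over any of the usual cube categories, on presheaves over a poset, and on $[\mathbf{FI},\mathbf{Set}]$.*

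**Example 4.2.2.** Reflexive graphs are the presheaves on the ordinals $[0]$ and $[1]$. Only $[1]$ is a peak, so there are exactly two closed structures. Over the terminal object, the non-cartesian one is the box product. Compare the theorem of Kapulkin and Kershaw [12] on closed symmetric monoidal structures for simple graphs.

## 5. Nominal sets over other structures

In this section $M$ is a countable $\omega$-categorical structure with automorphism group $G$, and $\mathbf{Nom}(M)$ is the topos of continuous $G$-sets. A pure set $M$ gives $\mathbf{Nom}$.

### 5.1. Imaginaries and forking

The axioms (I1)–(I5) may be checked on actual elements of $G$-sets, with $\varphi$ ranging over invariant subsets. So (I5) says that if $a\perp_xb$, then every $d$ has a conjugate $d'$ over $(x,b)$ with $a\perp_x(b,d')$.

An open subgroup of $G$ contains the stabilizer of a finite tuple. It therefore defines an invariant equivalence relation on the orbit of that tuple, and this relation is definable by the Ryll-Nardzewski theorem [11]. So every element of a continuous $G$-set has the same stabilizer as some imaginary of $M$. By Lemma 2.1.4, we may replace each element by such an imaginary.

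Closed structures on $\mathbf{Nom}(M)$ are thus the $G$-invariant independence relations on finite tuples of imaginaries. For example, when the theory of $M$ is simple, forking independence $\perp^f$ satisfies the axioms [13]. By Theorem 2.2.2, it makes $\mathbf{Nom}(M)$ an lsccc.

Suppose from now on that $M$ is also $\omega$-stable, and write $\operatorname{acl}$ for algebraic closure in $M^{\mathrm{eq}}$. We use the following facts from [3] and [18].

- **(F1)** Ranks are finite. Hence chains of algebraically closed subsets of each $\operatorname{acl}(a)$ have bounded length.
- **(F2)** The theory is one-based: $a\perp^f_xb$ if and only if $\operatorname{acl}(x,a)\cap\operatorname{acl}(x,b)=\operatorname{acl}(x)$.
- **(F3)** Multiplicities are finite. Hence for all $a,e$ there is $e'\in\operatorname{acl}(e)$ such that $\operatorname{tp}(a/e,e')$ is stationary.

By (F1), the sets $\operatorname{acl}(a)$ form a lattice $L$ which contains every algebraically closed subset of each of its members. This lattice is modular. Indeed, for $p\le r$, (F2) gives $q\perp^f_{q\wedge r}r$. Hence $q\perp^f_{p\vee(q\wedge r)}r$, which says that $(p\vee q)\wedge r=p\vee(q\wedge r)$.

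### 5.2. The classification

The relations below are localizations of forking, of a kind familiar from [24]. The content of the theorem is that there are no others.

**Theorem 5.2.1.** *If $M$ is $\omega$-categorical and $\omega$-stable, then closed structures on $\mathbf{Nom}(M)$ are in bijection with $G$-invariant congruences $\theta$ on $L$, by*
$$a\perp_xb\iff\operatorname{acl}(x,a)\wedge\operatorname{acl}(x,b)\equiv\operatorname{acl}(x)\pmod\theta.\tag{5.1}$$

*Proof.* Given $\theta$, we calculate in the modular lattice $L/\theta$, identifying each element with the class of its algebraic closure. Axioms (I1)–(I3) are clear.

For (I4), let $x\le y$ and put $m=(x\vee a)\wedge(y\vee b)$. Then $a\perp_x(y,b)$ says that $m=x$, and $a\perp_xy$ says that $m\wedge y=x$. By modularity, $(y\vee a)\wedge(y\vee b)=y\vee m$, so $a\perp_yb$ says that $m\le y$. This proves (I4).

For (I5), take a conjugate $d'$ of $d$ over $(x,b)$ with $a\perp^f_{(x,b)}d'$, and apply (F2) and (I4).

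The relation determines $\theta$, because $a\in\operatorname{cl}(x)$ if and only if $\operatorname{acl}(x,a)\equiv\operatorname{acl}(x)$, and a congruence is determined by its comparable pairs.

Conversely, let $\perp$ be any independence relation on $\mathbf{Nom}(M)$.

*Step 1: $\operatorname{acl}(x)\subseteq\operatorname{cl}(x)$.* Let $a_1,\dots,a_n$ be a finite orbit over $x$. By (I2) and (I5), some $a_i$ satisfies $a_i\perp_x(a_1,\dots,a_n)$, and so lies in $\operatorname{cl}(x)$. By invariance they all do. It follows from Lemma 2.1.4 that $\operatorname{cl}(x)$ is algebraically closed, and that $\perp$ may be regarded as a relation on $L$.

*Step 2: $a\perp^f_xb$ implies $a\perp_xb$.* Write $\operatorname{cl}(x)\cap\operatorname{acl}(x,a)=\operatorname{acl}(e)$, with $e$ over $x$. By (F3), we may assume that $\operatorname{tp}(a/e)$ is stationary. By Lemma 2.1.4(4), independence over $e$ is the same as independence over $x$.

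By (I2) and (I5), there is $g\in G$ fixing $e$ with $ga\perp_eb$. Every $d\in\operatorname{acl}(e,ga)\cap\operatorname{acl}(e,b)$ then satisfies $d\perp_ed$. So $g^{-1}d$ lies in
$$\operatorname{cl}(e)\cap\operatorname{acl}(e,a)=\operatorname{acl}(e),$$
and hence so does $d$. By (F2), $ga\perp^f_eb$. We also have $a\perp^f_eb$, since $e\in\operatorname{acl}(x,a)$. By stationarity, $a$ and $ga$ have the same type over $(e,b)$, and so are conjugate over $(e,b)$. Hence $a\perp_eb$, and $a\perp_xb$.

*Step 3: if $r\le p$ and $r\le q$ in $L$, then $p\perp_rq$ if and only if $p\wedge q\subseteq\operatorname{cl}(r)$.* The forward direction is monotonicity. For the converse, Step 2 and (F2) give $p\perp_{p\wedge q}q$, and Lemma 2.1.4(4) applies.

*Step 4: the congruence.* Put $p\equiv q$ if $p\vee q\subseteq\operatorname{cl}(p\wedge q)$. This relation is reflexive and $G$-invariant, and depends only on $p\wedge q$ and $p\vee q$. By the Grätzer–Schmidt criterion [10], it is a congruence provided two conditions hold. It must be transitive along chains $p\le q\le r$. Also, whenever $p\le q$ and $p\equiv q$, we must have $p\vee t\equiv q\vee t$ and $p\wedge t\equiv q\wedge t$ for all $t$.

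Transitivity and the condition on joins follow from Lemma 2.1.4. For meets, put $n=q\wedge t$ and $r=p\wedge t=p\wedge n$. Step 2 gives $n\perp_rp$. We also have $n\perp_pn$, because $n\subseteq q\subseteq\operatorname{cl}(p)$. By (I4), $n\subseteq\operatorname{cl}(r)$, as required.

Step 3 now says that $\perp$ is given by (5.1) for this congruence. ∎

**Corollary 5.2.2.** *The category $\mathbf{Nom}$ has exactly two closed structures, given by pullbacks and by separated pullbacks.*

*Proof.* Least supports identify $L$ with the lattice of finite sets of atoms. A congruence is determined by the pairs $S\subset S\cup\{a\}$ which it collapses, and it collapses such a pair exactly when it collapses $\emptyset\subset\{a\}$. An invariant congruence is therefore total or trivial. Formula (5.1) gives pullbacks in the first case and separated pullbacks in the second. ∎

## 6. Future directions

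By Theorem 2.2.2, a locally subcartesian closed topos is described by higher-order logic together with an independence predicate, and dependent subproducts are definable there. It remains to give a bunched syntax for arbitrary lscccs and to prove the analogue of Seely's theorem asked for in [25]. Corollary 4.2.1 shows that non-cartesian models of such a syntax cannot be carried by the toposes of simplicial or cubical sets.

Beyond stability, we would like to know which $\omega$-categorical structures admit a non-cartesian closed structure, and how many there can be. It would also be interesting to know whether local character forces extensibility. This is closely related to Fornasiero's existence question, which we have not settled.

Finally, our arguments use symmetry throughout, and all but Proposition 3.4.2 use joint monicity of the projections. The non-symmetric and semicartesian structures on a topos remain to be classified.

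## References

1. H. Adler. A geometric introduction to forking and thorn-forking. *J. Math. Log.* 9 (2009).
2. F. Bayeh, P. Fu and P. Selinger. The category of nominal sets is locally monoidal closed. arXiv:2609.22551.
3. G. Cherlin, L. Harrington and A. H. Lachlan. $\aleph_0$-categorical, $\aleph_0$-stable structures. *Ann. Pure Appl. Logic* 28 (1985).
4. R. Clouston. Generalised name abstraction for nominal sets. *FoSSaCS*, 2013.
5. G. Conant. A remark on strict independence relations. arXiv:1511.02379.
6. B. Day. On closed categories of functors. In *Lecture Notes in Math.* 137, Springer, 1970.
7. M. Di Meglio, C. Heunen, J.-S. P. Lemay, P. Perrone and D. Stein. Dagger categories of relations. arXiv:2508.01146.
8. A. Fornasiero. Lovely pairs for independence relations. arXiv:1009.5244.
9. J. Gagelman. Stability in geometric theories. *Ann. Pure Appl. Logic* 132 (2005).
10. G. Grätzer. *Lattice Theory: Foundation*. Birkhäuser, 2011.
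11. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
12. C. Kapulkin and N. Kershaw. Closed symmetric monoidal structures on the category of graphs. arXiv:2310.00493.
13. B. Kim and A. Pillay. Simple theories. *Ann. Pure Appl. Logic* 88 (1997).
14. D. Lascar and B. Poizat. An introduction to forking. *J. Symbolic Logic* 44 (1979).
15. J. M. Li, J. Aytac, P. Johnson-Freyd, A. Ahmed and S. Holtzen. A nominal approach to probabilistic separation logic. arXiv:2405.06826.
16. M. Lieberman, J. Rosický and S. Vasey. Forking independence from the categorical point of view. *Adv. Math.* 346 (2019).
17. S. Mac Lane and I. Moerdijk. *Sheaves in Geometry and Logic*. Springer, 1992.
18. A. Pillay. *Geometric Stability Theory*. Oxford University Press, 1996.
19. A. M. Pitts. *Nominal Sets*. Cambridge University Press, 2013.
20. R. A. G. Seely. Locally cartesian closed categories and type theory. *Math. Proc. Cambridge Philos. Soc.* 95 (1984).
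21. A. Simpson. Probability sheaves and the Giry monad. *CALCO*, LIPIcs 72, 2017.
22. A. Simpson. Category-theoretic structure for independence and conditional independence. *Electron. Notes Theor. Comput. Sci.* 336 (2018).
23. A. Simpson. Equivalence and conditional independence in atomic sheaf logic. arXiv:2405.11073.
24. F. O. Wagner. *Simple Theories*. Kluwer, 2000.
25. C. Walker. Locally subcartesian closed categories. arXiv:2607.10242.
26. M. Weber. Generic morphisms, parametric representations and weakly cartesian monads. *Theory Appl. Categ.* 13 (2004).
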